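\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the dimensional transition in a half-space]{The half-space Schr\"odinger equation at the critical boundary value: a short proof of rigidity and nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be the positive even homoclinic solution of $-w''+w=w^p$, $p>1$. Consider the bounded positive solutions of $-\Delta v+v=v^p$ in $\R^N_+$ that equal $w(0)$ on the boundary and decay uniformly as $x_N\to\infty$. Le recently showed that $w(x_N)$ is the only one if $N\le5$, and that there are others if $N\ge8$, or if $N=7$ and a coefficient $\kappa(p)$ is positive. We give a short self-contained proof of this result, including the asymptotics of the solutions and the accompanying Modica estimate.

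Rigidity follows from one explicit family of test functions. The solutions are obtained in all dimensions $N\ge7$ from a single truncated fixed-point problem, and the Emden--Fowler energy is used to remove the truncation. No cell problem is solved and no linearized reduced operator is inverted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $N\ge2$, $p>1$ and $n:=N-1$. Points of $\R^N_+$ are written $x=(y,t)$ with $y\in\R^n$ and $t>0$. For a constant $c>0$ consider
\begin{equation}\label{eq_P}
\begin{cases}
-\Delta v+v=v^p&\text{in }\R^N_+,\\
v=c&\text{on }\partial\R^N_+,\\
v(y,t)\to0&\text{as }t\to\infty,\text{ uniformly in }y.
\end{cases}
\end{equation}
Solutions are taken in $C^2(\R^N_+)\cap C(\overline{\R^N_+})$. The equation reads $\Delta v=W'(v)$ with $W(s):=\frac{s^2}2-\frac{s^{p+1}}{p+1}$, and it has the one-dimensional solution
\[
w(t):=c_p\Big[\cosh\Big(\frac{p-1}2t\Big)\Big]^{-\frac2{p-1}},\qquad c_p:=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}.
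\]

Fern\'andez and Weth \cite{FW} showed that \eqref{eq_P} has infinitely many bounded positive solutions for $c<c_p$ and none for $c>c_p$. They asked whether $w$ is the only one for $c=c_p$. Sourdis gave a positive answer for $N\le3$ in \cite{So1}, and for $N\le5$, $p<3$ and $N=4$, $p=3$ in \cite{So2}. Le \cite{Le} then found that the answer depends on the dimension. It is positive for $N\le5$ and all $p$. It is negative for $N\ge8$ and all $p$, and for $N=7$ in a range of exponents containing $[2,\infty)$. Our purpose is to give a simpler proof of Le's theorems.

\subsection{Three mechanisms}
The function $Z:=-w'$ spans the kernel of
\[
\cL:=-\partial_{tt}+1-pw^{p-1}
\]
on $(0,\infty)$ with the Dirichlet condition. As in \cite{So2,Le}, the guiding fact is that the component of $v-w$ along $Z$ behaves like a solution of a quadratic Lane--Emden equation in $\R^n$. We exploit it differently at three points.

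\emph{A tilted test function.} Sourdis \cite{So2} tests the equation against $Z$. For $p\ge3$ the quadratic term is then too weak at large $t$. Le overcomes this by a tail estimate, based on the Harnack inequality and a comparison argument, and concludes with a Liouville theorem. We test against $Zw^\delta$ times a product of cosines. The linear term becomes an explicit multiple of $w^{p-1}$, which the quadratic term controls for every $p>1$. What remains is the usual test-function argument \cite{Ka,MP}.

\emph{A semigroup bound.} In \cite{Le} the part of $v-w$ orthogonal to $Z$ is handled by a nonlinear cell problem and a linear theory in weighted H\"older spaces. We use instead the bound $|e^{-\tau\cL}f|\le C\min\{Z,e^{-\gamma\tau}\}$, valid for $f\perp Z$ with $|f|\le Z$. It yields an inverse that loses an arbitrarily small power of $Z$. With this much decay, Taylor's formula handles the nonlinearity directly, also for $p<2$.

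\emph{Truncation.} For $N\ge8$ Le inverts the linearization of an exact reduced equation. For $N=7$ he solves a nonlinear radial equation for each transverse correction, controls it by a Pohozaev quantity, and applies the Schauder--Tychonoff theorem. Our construction grew out of the second scheme. We truncate the amplitude, so that the fixed-point map is given by explicit integrals and has an evident invariant set. Only the fixed point has to be analyzed, and the classical Emden--Fowler energy \cite{Fo,JL} does this for all $N\ge7$.

For a related threshold problem in a slab of large dimension, Yu and Zhou \cite{YZ} construct small solutions by a weighted Lyapunov--Schmidt reduction.

\subsection{Main results}
The statements below are due to Le \cite[Theorems 1--3, 5 and 6]{Le}. We put $M:=\sup v$.

\begin{theorem}\label{thm_grad}
Every bounded positive solution of \eqref{eq_P}, with any $c>0$, satisfies
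\begin{equation}\label{eq_grad}
\tfrac12|\nabla v|^2\le W(v)-\min_{[0,M]}W\qquad\text{in }\overline{\R^N_+}.
\end{equation}
When $M\ge c_p$, this is an equality wherever $v=M$.
\end{theorem}

\begin{theorem}\label{thm_char}
For $c=c_p$, every bounded positive solution of \eqref{eq_P} satisfies
\[
(\partial_tv)^2\le\frac{2M^{p+1}}{p+1}-M^2\qquad\text{on }\partial\R^N_+ .
\]
It coincides with $w$ if $M=c_p$, and otherwise $M>c_p$.
\end{theorem}

\begin{theorem}[Rigidity]\label{thm_rigid}
If $2\le N\le5$, $p>1$ and $c=c_p$, then \eqref{eq_P} has no bounded positive solution other than $w$.
\end{theorem}

To describe the solutions in higher dimensions, set
\[
\nu:=\int_0^\infty Z^2\,dt,\qquad \ell(f):=\frac1\nu\int_0^\infty fZ\,dt,\qquad f^\perp:=f-\ell(f)Z .
\]
Let $b_2:=\frac{p(p-1)}2$, $b_3:=\frac{p(p-1)(p-2)}6$ and $g:=b_2w^{p-2}Z^2$. Let $h\in H^2\cap H^1_0(0,\infty)$ be the solution of $\cL h=g^\perp$ with $\ell(h)=0$. The two constants of \cite{Le} are
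\begin{equation}\label{eq_const}
C_p:=\ell(g)>0,\qquad \kappa=\kappa(p):=\ell\big(2b_2w^{p-2}Zh+b_3w^{p-3}Z^3\big).
\end{equation}

\begin{theorem}[Nonuniqueness]\label{thm_exist}
Let $p>1$ and $c=c_p$. Suppose that $N\ge8$, or that $N=7$ and $\kappa(p)>0$. For each small $\alpha>0$ there is a bounded positive solution $v_\alpha$ of \eqref{eq_P} which is radial and nonconstant in $y$. Its amplitude $a_\alpha:=\ell(v_\alpha-w)$ satisfies $a_\alpha(0)=\alpha$ and, with $\varepsilon^2:=C_p\alpha$,
\begin{gather}
0<a_\alpha(y)\le C\alpha(1+\varepsilon|y|)^{-2},\qquad |\nabla a_\alpha(y)|\le C\alpha\varepsilon(1+\varepsilon|y|)^{-3},\label{eq_amp}\\
v_\alpha=w+a_\alpha Z+a_\alpha^2h+O(\alpha^3)\qquad\text{in }L^\infty(\R^N_+).\label{eq_exp}
\end{gather}
If $N\ge8$, then also
\begin{equation}\label{eq_tail}
\lim_{|y|\to\infty}|y|^2a_\alpha(y)=\frac{2(N-5)}{C_p}.
\end{equation}
\end{theorem}

\begin{theorem}[Fowler ends in dimension seven]\label{thm_seven}
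There is $p_+\in(1,2)$ such that $\kappa(p)>0$ for all $p>p_+$. Whenever $N=7$ and $\kappa(p)>0$, the amplitudes in Theorem \ref{thm_exist} satisfy
\begin{equation}\label{eq_fowler}
e^{2s}a_\alpha(e^s)=X_\alpha(s+\vartheta_\alpha)+O_\alpha(e^{-2s})\qquad\text{as }s\to\infty .
\end{equation}
Here $\vartheta_\alpha\in\R$, and $X_\alpha$ is a positive periodic solution of $\ddot X-4X+C_pX^2=0$ with energy
\begin{equation}\label{eq_Ealpha}
E_\alpha:=\frac12\dot X_\alpha^2-2X_\alpha^2+\frac{C_p}3X_\alpha^3=-\frac{1152}{35}\frac{\kappa}{C_p^3}\,\alpha+o(\alpha)<0 .
\end{equation}
As $\alpha\to0$, its extreme values and its minimal period $T_\alpha$ satisfy
\begin{equation}\label{eq_neck}
\min X_\alpha=\frac{24}{\sqrt{35}}\frac{\sqrt{\kappa\alpha}}{C_p^{3/2}}(1+o(1)),\qquad
\max X_\alpha=\frac6{C_p}+O(\alpha),\qquad T_\alpha=\frac12|\log\alpha|+O(1).
\end{equation}
\end{theorem}

The function $\lambda_\alpha$ in the statement of \cite[Theorem 5]{Le} can be taken to be $a_\alpha$. Remark \ref{rem_lambda} shows that \eqref{eq_exp} also holds with the particular $\lambda_\alpha$ used in Le's proof. Our arguments give two small additions: the exponent $2$ in the error term of \eqref{eq_fowler}, and the validity of Theorem \ref{thm_rigid} without the decay condition. Like \cite{Le}, we do not decide the case $N=6$, or the case $N=7$ with $\kappa\le0$.

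\subsection{Organization}
Sections \ref{sec_prelim}--\ref{sec_rigid} prove Theorems \ref{thm_grad}--\ref{thm_rigid}. Sections \ref{sec_prelim2}--\ref{sec_reduced} prove Theorem \ref{thm_exist}. Section \ref{sec_seven} and Appendix \ref{app} prove Theorem \ref{thm_seven}. No result of \cite{FW,Le,So1,So2} is used.

\section{Preliminaries}\label{sec_prelim}

We have $Z=w\tanh\frac{(p-1)t}2$, $Z(0)=0$, $\cL Z=0$ and
\begin{equation}\label{eq_Z}
Z'=w^p-w,\qquad Z^2=2W(w)=w^2-\tfrac2{p+1}w^{p+1},\qquad 0<Z\le\min\{w,1\}\quad\text{on }(0,\infty).
\end{equation}
A positive function $v=w+\phi$ solves the equation in \eqref{eq_P} exactly when
\begin{equation}\label{eq_phi}
L\phi:=(-\Delta_y+\cL)\phi=R(\phi):=(w+\phi)^p-w^p-pw^{p-1}\phi .
\end{equation}

Let $v$ be a bounded positive solution of \eqref{eq_P}. By standard interior and boundary estimates \cite{GT}, $v$ is smooth in $\overline{\R^N_+}$ and $\nabla v$ is bounded. Since $|\Delta v|\le Cv$, the decay of $v$ implies that $\nabla v\to0$ uniformly as $t\to\infty$.

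The ordering in the next lemma is known from the sliding method \cite{FW,So1}. We give a direct proof.

\begin{lemma}\label{lem_order}
Let $c=c_p$ and $\phi:=v-w$. Then $L\phi\ge c_0w^{p-1}\phi^2$ for some $c_0>0$, and $\phi\ge0$.
\end{lemma}

\begin{proof}
For $0\le\theta\le\frac12$ we have $w/2\le w+\theta\phi\le M$, so that $(w+\theta\phi)^{p-2}\ge(w/2)^{p-1}/M$. Hence
\[
L\phi=p(p-1)\phi^2\int_0^1(1-\theta)(w+\theta\phi)^{p-2}\,d\theta\ge c_0w^{p-1}\phi^2 .
\]
Let $\phi_-:=\max\{-\phi,0\}$, and note that $\phi_-\le w$. Kato's inequality \cite{Kato} states that $\Delta\phi_-\ge-\mathbf 1_{\{\phi<0\}}\Delta\phi$ in distributions. It gives $L\phi_-\le-c_0\phi_-^{p+1}$. The function $\phi_-$ is bounded and Lipschitz, and both $\phi_-$ and $Z$ vanish at $t=0$. We may therefore test with $\eta(y)Z(t)$, where $0\le\eta\in C_c^\infty(\R^n)$, and no boundary terms appear. By $\cL Z=0$ and Jensen's inequality, the bounded function $\mu:=\ell(\phi_-)\ge0$ satisfies
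\[
\Delta\mu\ge c_0\,\ell(\phi_-^{p+1})\ge c_1\mu^{p+1}\qquad\text{in }\mathcal D'(\R^n),
\]
with $c_1>0$. By Jensen's inequality again, every mollification $\tilde\mu$ of $\mu$ satisfies $\Delta\tilde\mu\ge c_1\tilde\mu^{p+1}$. Evaluating this at a maximum point of $\tilde\mu-\delta|y|^2$, we get $\tilde\mu(y)\le(2n\delta/c_1)^{1/(p+1)}+\delta|y|^2$ for all $y$ and all $\delta>0$. Thus $\tilde\mu=0$, and so $\phi_-=0$.
\end{proof}

\section{The gradient bound and the characterization}

We use the $P$-function of \cite{Mo,CGS} and the observation from \cite{Le} that it satisfies a Neumann condition. A barrier replaces the compactness and connectedness arguments of \cite{Le}.

\begin{proof}[Proof of Theorem \ref{thm_grad}]
Let $G:=W-\min_{[0,M]}W$ and $P:=|\nabla v|^2-2G(v)$. Then $P$ is bounded and $P\le|\nabla v|^2$. From $\Delta v=G'(v)$ we get
\[
D^2v\,\nabla v=\tfrac12\nabla P+G'(v)\nabla v,\qquad \Delta P=2|D^2v|^2-2G'(v)^2 .
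\]
Squaring the first identity and inserting the result in the second gives
\begin{equation}\label{eq_Pineq}
|\nabla v|^2\Delta P\ge2G'(v)\,\nabla v\cdot\nabla P .
\end{equation}
On $\{t=0\}$ we have $\nabla_yv=0$ and $\Delta_yv=0$, so there $\partial_tP=2\partial_tv\,(\partial_{tt}v-G'(v))=0$.

Suppose that $P(x_0)=2d>0$ at a point $x_0=(y_0,t_0)$. Fix $T>t_0$ with $P\le d$ on $\{t=T\}$. By \eqref{eq_Pineq} there is a constant $B$ such that $\Delta P\ge-B|\nabla P|$ on $\{P>d\}$. For $K$ large, $\psi:=e^{Kt}-\sqrt{1+|y|^2}$ satisfies
\[
\Delta\psi-B|\nabla\psi|\ge(K^2-BK)e^{Kt}-n-B>0\qquad\text{for }t\ge0 .
\]
For $\delta>0$, the function $P+\delta\psi$ attains its maximum over $\{0\le t\le T\}$ at a point $x_1=(y_1,t_1)$. If $\delta$ is small, then $P(x_1)\ge2d+\delta(\psi(x_0)-e^{KT})>d$, so $t_1<T$. Also $t_1>0$, because $\partial_t(P+\delta\psi)=\delta K>0$ on $\{t=0\}$. At $x_1$ we therefore have $\nabla P=-\delta\nabla\psi$ and
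\[
0\ge\Delta(P+\delta\psi)\ge\delta(\Delta\psi-B|\nabla\psi|)>0 .
\]
This contradiction proves \eqref{eq_grad}. If $M\ge c_p$, then $\min_{[0,M]}W=W(M)$. The right side of \eqref{eq_grad} then vanishes where $v=M$, and hence so does the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}]
Here $M\ge c_p$ and $W(c_p)=0$, so on the boundary \eqref{eq_grad} reads $(\partial_tv)^2\le-2W(M)$. If $M=c_p$, then $\phi=v-w$ satisfies $\phi=\partial_t\phi=0$ on the boundary. By Lemma \ref{lem_order}, $\phi\ge0$ and $-\Delta\phi+\phi=v^p-w^p\ge0$. The strong maximum principle and Hopf's lemma give $\phi=0$.
\end{proof}

\section{Test functions and low-dimensional rigidity}\label{sec_rigid}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
Let $0<\delta\le1$. From $\cL Z=0$, $w'=-Z$ and \eqref{eq_Z} we obtain
\begin{equation}\label{eq_tilt}
\frac{\cL(Zw^\delta)}{Zw^\delta}=3\delta\frac{Z'}w+\delta(1-\delta)\frac{Z^2}{w^2}
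=-\delta(\delta+2)+\delta\Big(3-\frac{2(1-\delta)}{p+1}\Big)w^{p-1}.
\end{equation}
Define $k>0$ by $nk^2=\delta(\delta+2)$. Set
\[
\psi_\delta:=Zw^\delta\prod_{i=1}^n\cos(ky_i)\quad\text{in }\Omega_\delta:=\Big(-\frac\pi{2k},\frac\pi{2k}\Big)^n\times(0,\infty),
\]
and $\psi_\delta:=0$ elsewhere. By \eqref{eq_tilt}, $L\psi_\delta\le3\delta w^{p-1}\psi_\delta$ in $\Omega_\delta$. On $\partial\Omega_\delta$ the function $\psi_\delta$ vanishes and has nonpositive outer normal derivative. It decays exponentially in $t$ together with its derivatives. Since $\phi=v-w\ge0$, Green's formula gives $\int_{\Omega_\delta}\psi_\delta L\phi\le\int_{\Omega_\delta}\phi L\psi_\delta$. With $d\mu_\delta:=w^{p-1}\psi_\delta\,dx$, Lemma \ref{lem_order} now yields
\begin{equation}\label{eq_test}
\int\phi^2\,d\mu_\delta\le C\delta\int\phi\,d\mu_\delta .
\end{equation}

Because $n\le4$, the total mass of $\mu_\delta$ is at most $C\delta^{-n/2}\le C\delta^{-2}$. So \eqref{eq_test} and the Cauchy--Schwarz inequality give $\int\phi^2\,d\mu_\delta\le C$. As $\delta\to0$ we have $\psi_\delta\to Z$ pointwise, and Fatou's lemma gives
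\[
I:=\int_{\R^N_+}\phi^2w^{p-1}Z\,dx\le\liminf_{\delta\to0}\int\phi^2\,d\mu_\delta<\infty .
\]
Now split the right side of \eqref{eq_test} at $|y|=\rho$, and apply the Cauchy--Schwarz inequality to the outer part only. Since $\psi_\delta\le c_pZ$, we find
\[
\int\phi^2\,d\mu_\delta\le C\delta\rho^n+C\Big(\int_{\{|y|>\rho\}}\phi^2w^{p-1}Z\,dx\Big)^{1/2}.
\]
Letting $\delta\to0$ and then $\rho\to\infty$ gives $I=0$. Hence $v=w$.
\end{proof}

\begin{remark}
This proof and that of Lemma \ref{lem_order} use the boundedness of $v$ and $\nabla v$, but not the decay condition in \eqref{eq_P}.
\end{remark}

\section{Preliminaries for the construction}\label{sec_prelim2}

From now on $n\ge6$ and $\varepsilon^2=C_p\alpha$, with $\alpha,\varepsilon\in(0,1)$. Constants $C$ depend only on $n$ and $p$. We look for a solution of \eqref{eq_phi} of the form $\phi(y,t)=\alpha u(z,t)$, where $z=\varepsilon y$. The equation becomes
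\begin{equation}\label{eq_u}
L_\varepsilon u:=(-\varepsilon^2\Delta_z+\cL)u=\alpha Q(u),\qquad Q(u):=\alpha^{-2}R(\alpha u).
\end{equation}
Write $r=|z|$. We use the two weights
\[
\omega(z):=\min\{1,3n\,r^{-2}\},\qquad Y(t):=Z(t)^{1-\sigma},\quad\text{where }\sigma:=\frac{p-1}{2p+6}\in\Big(0,\frac12\Big).
\]
Note that $\omega$ is comparable to $(1+r)^{-2}$, and that $Z\le Y\le1$.

\begin{lemma}\label{lem_Q}
If $2\le k\le4$ and $w\le\xi\le w+2Y$, then $\xi^{p-k}Y^k\le CZ$. If $0\le u\le2\omega Y$, then $0\le Q(u)\le C\omega^2Z$, and
\begin{equation}\label{eq_taylor}
Q(u)=b_2w^{p-2}u^2+\alpha b_3\xi^{p-3}u^3\qquad\text{for some }\xi\in[w,w+\alpha u].
\end{equation}
\end{lemma}

\begin{proof}
We have $w\le\xi\le Cw^{1-\sigma}$, $Z\le w$ and $k(1-\sigma)\ge1$. Hence
\[
\xi^{p-k}Y^k\le Cw^{p(1-\sigma)-k}\,w^{k(1-\sigma)-1}Z=Cw^{p-1-(p+k)\sigma}Z\le CZ .
\]
Taylor's formula gives \eqref{eq_taylor}, and also $Q(u)=b_2\tilde\xi^{p-2}u^2$ with $\tilde\xi\in[w,w+\alpha u]$. The bound on $Q(u)$ follows from the case $k=2$.
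\end{proof}

\section{Linear theory}

The Dirichlet operator $\cL$ on $L^2(0,\infty)$ has essential spectrum $[1,\infty)$, because $w\to0$. Since $Z$ is a positive eigenfunction, $0$ is its lowest eigenvalue and is simple. Thus $\cL\ge\gamma$ on the orthogonal complement of $Z$, for some $\gamma>0$. In particular $h$ is well defined. The semigroup $e^{-\tau\cL}$ preserves positivity and fixes $Z$. For $\tau>0$ it maps $L^2$ boundedly into $H^1_0\subset L^\infty$. We let it act in the variable $t$, and we write $\Gamma_\tau:=e^{\tau\varepsilon^2\Delta_z}$ for the heat semigroup in $z$. Put $\beta:=\gamma\sigma$.

\begin{lemma}\label{lem_semi}
If $|f|\le Z$, then for all $\tau>0$
\begin{equation}\label{eq_semi}
|e^{-\tau\cL}f^\perp|\le Ce^{-\beta\tau}Y .
\end{equation}
Moreover $\Gamma_\tau(\omega^2)\le C(1+\tau)^2\omega^2$.
\end{lemma}

\begin{proof}
Since $|f^\perp|\le2Z$, positivity gives $|e^{-\tau\cL}f^\perp|\le2Z$. We also have $|e^{-\tau\cL}f^\perp|\le Ce^{-\gamma\tau}$. For $\tau\le1$ this follows from the first bound, and for $\tau\ge1$ from
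\[
\|e^{-\tau\cL}f^\perp\|_{L^\infty}\le C\|e^{-(\tau-1)\cL}f^\perp\|_{L^2}\le Ce^{-\gamma\tau}.
\]
The geometric mean of the two bounds, with exponents $1-\sigma$ and $\sigma$, is \eqref{eq_semi}. For the last claim, integrate $\omega(z+\zeta)^2\le C(1+|\zeta|)^4\omega(z)^2$ against the heat kernel and use $\varepsilon<1$.
\end{proof}

\begin{lemma}\label{lem_K}
Let $F(z,t)$ be continuous with $|F|\le\omega^2Z$. Then
\[
\cK F:=\int_0^\infty\Gamma_\tau e^{-\tau\cL}F^\perp\,d\tau
\]
is continuous, is radial in $z$ if $F$ is, and satisfies
\[
|\cK F|\le C\omega^2Y,\qquad \ell(\cK F)=0,\qquad L_\varepsilon\cK F=F^\perp\quad\text{in }\mathcal D'(\R^N_+).
\]
If a sequence of such functions $F_j$ converges pointwise to $F$, then $\cK F_j\to\cK F$ pointwise.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_semi} the integrand $\Phi_\tau$ is bounded by $C(1+\tau)^2e^{-\beta\tau}\omega^2Y$. It satisfies $\ell(\Phi_\tau)=0$, $\partial_\tau\Phi_\tau=-L_\varepsilon\Phi_\tau$ and $\Phi_0=F^\perp$. Integration in $\tau$ gives the three displayed properties, and $\Gamma_\tau$ commutes with rotations. Both continuity statements follow by dominated convergence, since $e^{-\tau\cL}\colon L^2\to H^1_0$ is bounded for each $\tau>0$.
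\end{proof}

Since $0\le g\le CZ$ and $h=\int_0^\infty e^{-\tau\cL}g^\perp\,d\tau$, estimate \eqref{eq_semi} gives $|h|\le CY$. For continuous $B=B(z)$ with $|B|\le\omega^2$, it also gives
\begin{equation}\label{eq_Kg}
|\cK(Bg)-Bh|\le CY\int_0^\infty e^{-\beta\tau}|\Gamma_\tau B-B|\,d\tau .
\end{equation}

\section{The truncated fixed-point problem}

Let $\mathcal B$ be the set of continuous functions $u$ on $\overline{\R^N_+}$ that are radial in $z$ and satisfy $0\le u\le2\omega Y$. It is convex, and closed in the supremum norm. For $u\in\mathcal B$ define a radial function $A\in C^2(\R^n)$ by
\begin{equation}\label{eq_Adef}
A(0)=1,\qquad A'(r)=-\frac{r^{1-n}}{C_p}\int_0^r\rho^{n-1}\,\ell(Q(u))(\rho)\,d\rho ,
\end{equation}
so that $-C_p\Delta A=\ell(Q(u))$. Writing $(\cdot)_+$ for the positive part, put
\[
\bar A:=\min\{A_+,\omega\},\qquad \chi:=\cK Q(u),\qquad \mathcal Tu:=(\bar AZ+\alpha\chi)_+ .
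\]
By Lemmas \ref{lem_Q} and \ref{lem_K}, and because $n>4$,
\begin{equation}\label{eq_apriori}
|\Delta A|\le C\omega^2,\qquad 0\le-A'\le C(1+r)^{-3},\qquad |\chi|\le C\omega^2Y .
\end{equation}
In particular $A\le1$, and $\bar A$ has Lipschitz constant at most $C$.

\begin{proposition}\label{prop_fix}
For every small $\alpha$, the map $\mathcal T$ has a fixed point in $\mathcal B$.
\end{proposition}

\begin{proof}
For small $\alpha$ we have $0\le\mathcal Tu\le\omega Z+C\alpha\omega^2Y\le2\omega Y$, so $\mathcal T\mathcal B\subset\mathcal B$. Fix such an $\alpha$. The functions $\chi$ and $(\varepsilon^2\Delta_z+\partial_{tt})\chi$ are bounded uniformly for $u\in\mathcal B$. By interior gradient estimates, $\mathcal T\mathcal B$ is equicontinuous on compact subsets of the open half-space. The majorant $2\omega Y$ is uniformly small outside a large compact subset, so $\mathcal T\mathcal B$ is precompact in the supremum norm. If $u_j\to u$ in $\mathcal B$, then $\mathcal Tu_j\to\mathcal Tu$ pointwise by \eqref{eq_Adef} and Lemma \ref{lem_K}, and hence uniformly by precompactness. By Schauder's theorem \cite[Corollary 11.2]{GT}, a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.
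\end{proof}

For each small $\alpha$ we choose a fixed point $u$, and $A$, $\bar A$, $\chi$ now refer to it. Since $\bar AZ\ge0$, we have $|u-\bar AZ|\le\alpha|\chi|$. Lemma \ref{lem_Q} and \eqref{eq_apriori} therefore give $Q(u)=\bar A^2g+\alpha S$, where
\begin{equation}\label{eq_S}
S=b_2w^{p-2}(u+\bar AZ)\frac{u-\bar AZ}\alpha+b_3\xi^{p-3}u^3,\qquad |S|\le C\omega^3Z .
\end{equation}
Applying $\ell$ and $\cK$ to this decomposition of $Q(u)$, and using \eqref{eq_Kg}, we obtain
\begin{gather}
-\Delta A=\bar A^2+\alpha H,\qquad H:=\ell(S)/C_p,\qquad |H|\le C\omega^3,\label{eq_red}\\
|\chi-\bar A^2h|\le CY\Big(\alpha\omega^2+\int_0^\infty e^{-\beta\tau}\big|\Gamma_\tau(\bar A^2)-\bar A^2\big|\,d\tau\Big).\label{eq_chi}
\end{gather}

\section{The reduced equation}\label{sec_reduced}

We now show that the truncations have no effect at the fixed point. For $n\ge7$ the bound on $H$ in \eqref{eq_red} is enough. For $n=6$ we also need the limit of $H$.

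\begin{lemma}\label{lem_limit}
Let $n=6$ and $U:=(1+r^2/24)^{-2}$. As $\alpha\to0$, we have $A\to U$ in $C^1_{\rm loc}(\R^6)$ and $H\to\kappa U^3/C_p$ pointwise.
\end{lemma}

\begin{proof}
The function $U$ satisfies $-\Delta U=U^2$, $U(0)=1$ and $r^2U\le6$. In particular $0<U\le\omega$, so $|\bar A^2-U^2|\le2|A-U|$. Integrating \eqref{eq_red} gives
\[
|(A-U)'(r)|\le\int_0^r\big(2|A-U|+C\alpha\big)\,d\rho ,
\]
and the first claim follows from Gronwall's lemma.

Since $\bar A^2$ is uniformly Lipschitz, $|\Gamma_\tau(\bar A^2)-\bar A^2|\le C\varepsilon\sqrt\tau$. Hence $\chi\to U^2h$ pointwise, by \eqref{eq_chi}. At a fixed point of the open half-space we have $\bar AZ+\alpha\chi\to UZ>0$. So there $u=\bar AZ+\alpha\chi$ for small $\alpha$, and \eqref{eq_S} gives
\[
S\to U^3\big(2b_2w^{p-2}Zh+b_3w^{p-3}Z^3\big).
\]
The second claim follows from \eqref{eq_const} by dominated convergence.
\end{proof}

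Introduce the Emden--Fowler variables and energy
\[
s:=\log r,\qquad m(s):=r^2A(r),\qquad E(s):=\tfrac12\dot m^2+V(m),\qquad V(m):=\tfrac13m^3-(n-4)m^2 .
\]
Let $(-\infty,s_*)$ be the largest interval of this form on which $0<m<3n$. On it $\bar A=A$, so \eqref{eq_red} becomes
\begin{equation}\label{eq_EF}
\ddot m+(n-6)\dot m+V'(m)=-\alpha r^4H,\qquad r^4|H|\le Ce^{-2|s|}.
\end{equation}
On the same interval $|\dot m|=|2m+r^3A'|\le C$, by \eqref{eq_apriori}. Since $E\to0$ as $s\to-\infty$, we get
\begin{equation}\label{eq_energy}
E(s)=-(n-6)\int_{-\infty}^s\dot m^2-\alpha\int_{-\infty}^sr^4H\dot m\qquad\text{for }s<s_* .
\end{equation}
Here $E$ is bounded, the first term on the right is monotone, and the last integral converges absolutely. So $E$ has a finite limit $E_*$ as $s\uparrow s_*$.

\begin{proposition}\label{prop_trap}
Let $n\ge7$, or let $n=6$ and $\kappa>0$. For small $\alpha$ we have $E_*<0$ and $s_*=\infty$. In particular $0<A=\bar A\le\omega$ on $\R^n$. If $n=6$, then
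\begin{equation}\label{eq_Estar}
E_*=-\frac{1152}{35}\frac\kappa{C_p}\,\alpha+o(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
If $s_*<\infty$, then $m(s_*)\in\{0,3n\}$ and $E_*\ge V(m(s_*))\ge0$. It is therefore enough to show that $E_*<0$.

Let $n\ge7$. By \eqref{eq_apriori} there is $r_0\in(0,1)$, independent of $\alpha$, such that $A\ge\frac12$ and $|rA'|\le\frac12$ for $r\le r_0$. Then $s_*>\log r_0$, and $\dot m\ge r^2/2$ for $r\le r_0$. For small $\alpha$, \eqref{eq_energy} gives
\begin{equation}\label{eq_drop}
E(s)\le-\frac{r_0^4}{16}+C\alpha\le-\frac{r_0^4}{32}\qquad\text{for }\log r_0\le s<s_* .
\end{equation}

Let $n=6$ and $m_0:=r^2U\in(0,6]$. By Lemma \ref{lem_limit}, $s_*\to\infty$ as $\alpha\to0$. Dominated convergence in \eqref{eq_energy} and an integration by parts give
\[
\frac{E_*}\alpha\to-\frac\kappa{C_p}\int_{\R}e^{-2s}m_0^3\,\dot m_0\,ds
=-\frac\kappa{2C_p}\int_{\R}e^{-2s}m_0^4\,ds=-\frac\kappa{2C_p}\int_0^\infty r^5U^4\,dr .
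\]
The last integral equals $\frac{24^3}2\int_0^\infty x^2(1+x)^{-8}dx=\frac{2304}{35}$. This proves \eqref{eq_Estar}, and hence $E_*<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exist}]
\emph{Step 1: the fixed point is a solution.} Put $F:=Q(u)\ge0$. We have $-\varepsilon^2\Delta A=\alpha\ell(F)$, so $\partial_\tau\Gamma_\tau A=-\alpha\Gamma_\tau\ell(F)$. Since $0<A\le\omega$, we also have $\Gamma_\tau A\to0$ as $\tau\to\infty$. Therefore $A=\alpha\int_0^\infty\Gamma_\tau\ell(F)\,d\tau$. Using $e^{-\tau\cL}F=\ell(F)Z+e^{-\tau\cL}F^\perp$, we find
\[
AZ+\alpha\chi=\alpha\int_0^\infty\Gamma_\tau e^{-\tau\cL}F\,d\tau\ge0 .
\]
Hence $u=AZ+\alpha\chi$, and $L_\varepsilon u=\alpha\ell(F)Z+\alpha F^\perp=\alpha Q(u)$. This is \eqref{eq_u}. By elliptic regularity,
\[
v_\alpha(y,t):=w(t)+\alpha u(\varepsilon y,t)
\]
is a classical solution of the equation in \eqref{eq_P}. It satisfies $w\le v_\alpha\le w+2\alpha Y$. So it is bounded and positive, equals $c_p$ on the boundary, and decays uniformly.

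\emph{Step 2: the amplitude and the expansion.} Since $\ell(\chi)=0$, the amplitude is $a_\alpha(y)=\alpha A(\varepsilon y)$. Thus $a_\alpha(0)=\alpha$, and \eqref{eq_amp} follows from $0<A\le\omega$ and \eqref{eq_apriori}. In particular $v_\alpha$ is not constant in $y$. By \eqref{eq_apriori} we have $|\Delta(A^2)|\le C\omega^2$, so Lemma \ref{lem_semi} gives
\[
|\Gamma_\tau(A^2)-A^2|\le\varepsilon^2\int_0^\tau\Gamma_{\tau'}|\Delta(A^2)|\,d\tau'\le C\alpha(1+\tau)^3\omega^2 .
\]
Now \eqref{eq_chi} yields
\begin{equation}\label{eq_chi2}
|\chi-A^2h|\le C\alpha\omega^2Y .
\end{equation}
Since $\alpha u=\alpha AZ+\alpha^2\chi$, this proves \eqref{eq_exp}.

\emph{Step 3: the tail for $n\ge7$.} By \eqref{eq_energy}, $\dot m\in L^2(\R)$, and by \eqref{eq_EF}, $\ddot m$ is bounded. Hence $\dot m\to0$ and $V(m)\to E_*<0$ as $s\to\infty$. The set $V^{-1}(E_*)$ is finite and does not contain $0$, so $m$ tends to a limit $m_\infty>0$. Then $\ddot m\to-V'(m_\infty)$ by \eqref{eq_EF}, and this forces $V'(m_\infty)=0$. Thus $m_\infty=2(n-4)$. Since $|y|^2a_\alpha(y)=m(\log|\varepsilon y|)/C_p$, we obtain \eqref{eq_tail}.
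\end{proof}

\begin{remark}\label{rem_lambda}
This remark serves only for comparison with \cite{Le}. For $N\ge8$, the function $\lambda_\alpha$ in Le's proof is a positive, radially decreasing solution of an equation
\[
-\Delta\lambda=C_p\lambda^2+\kappa\lambda^3+O(\lambda^4),\qquad\lambda(0)=\alpha .
\]
Any such function equals $a_\alpha+O(\alpha^3)$ uniformly, so it may replace $a_\alpha$ in \eqref{eq_exp}.

To see this, write $\lambda(y)=\alpha\Lambda(\varepsilon y)$. From $-\Delta\Lambda\ge\Lambda^2/2$ we get $-\Lambda'\ge r\Lambda^2/(2n)$, and so $\Lambda\le C\omega$. By \eqref{eq_S}, \eqref{eq_chi2} and Lemma \ref{lem_Q}, $H=\kappa A^3/C_p+O(\alpha\omega^3)$. Hence $D:=A-\Lambda$ solves
\[
-\Delta D=qD+f,\qquad q:=A+\Lambda,\qquad |f|\le C\omega^2\big(\alpha^2+\alpha\|D\|_\infty\big).
\]
As $q$ is positive, radial and superharmonic, $rq'\ge-(n-2)q$. By \eqref{eq_drop}, $m\ge1/C$ for $r\ge r_0$, so $q\ge\omega/C$. The Sonin function $J:=D^2+(D')^2/q$ vanishes at $r=0$ and satisfies
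\[
J'=-\frac{(D')^2}q\Big(\frac{2(n-1)}r+\frac{q'}q\Big)-\frac{2fD'}q\le2|f|\sqrt{J/q}.
\]
Therefore $\|D\|_\infty\le\int_0^\infty|f|q^{-1/2}\,dr\le C(\alpha^2+\alpha\|D\|_\infty)$, which gives $\|D\|_\infty\le C\alpha^2$.
\end{remark}

\section{The critical dimension \texorpdfstring{$N=7$}{N=7}}\label{sec_seven}

It remains to read off the asymptotics from \eqref{eq_EF} and \eqref{eq_Estar}. This is a standard phase-plane computation, and we carry it out much as in \cite{Le}.

\begin{proof}[Proof of Theorem \ref{thm_seven}]
The existence of $p_+$ is shown in Appendix \ref{app}. Let $n=6$ and $\kappa>0$, so that $V(m)=m^3/3-2m^2$.

\emph{Step 1: the phase.} For $-\frac{32}3<E<0$, the set $\{\frac12\dot m^2+V(m)=E,\ m>0\}$ is a periodic orbit of $\ddot m+V'(m)=0$. Its minimal period $T(E)$ is smooth in $E$. These orbits fill an annulus with smooth coordinates $(E,\theta)\in(-\frac{32}3,0)\times\R/\mathbb Z$, in which the flow is $\dot E=0$, $\dot\theta=1/T(E)$. For small $\alpha$ we have $E_*\in(-\frac{32}3,0)$, so our trajectory $(m,\dot m)$ stays in a compact part of the annulus for large $s$. By \eqref{eq_EF} and \eqref{eq_energy},
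\[
E(s)=E_*+O(e^{-2s}),\qquad \dot\theta=\frac1{T(E(s))}+O_\alpha(e^{-2s})=\frac1{T(E_*)}+O_\alpha(e^{-2s}).
\]
Integrating, we get $m(s)=m_*(s)+O_\alpha(e^{-2s})$ for a positive periodic solution $m_*$ of energy $E_*$. Now $e^{2s}a_\alpha(e^s)=m(s+\log\varepsilon)/C_p$. So \eqref{eq_fowler} holds with $X_\alpha:=m_*/C_p$ and $\vartheta_\alpha:=\log\varepsilon$. Moreover $E_\alpha=E_*/C_p^2$, and \eqref{eq_Ealpha} follows from \eqref{eq_Estar}.

\emph{Step 2: neck, bulge and period.} The cubic $V$ has a double zero at $0$ and a simple zero at $6$. Hence
\[
2\big(E_*-V(x)\big)=\tfrac23(m_+-x)(x-m_-)(x+m_1),
\]
where $m_+=6+O(\alpha)$ and both $m_-$ and $m_1$ are $\sqrt{-E_*/2}\,(1+o(1))$. The extreme values of $X_\alpha$ are $m_\pm/C_p$, which gives the first two formulas in \eqref{eq_neck}. The period is
\[
T_\alpha=2\int_{m_-}^{m_+}\big[2(E_*-V(x))\big]^{-1/2}\,dx .
\]
The interval $[3,m_+]$ contributes $O(1)$. On $[m_-,3]$ we have $2[\frac23(m_+-x)]^{-1/2}=1+O(x)$, because $\alpha=O(m_-)$. Thus
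\[
T_\alpha=\int_{m_-}^3\frac{1+O(x)}{\sqrt{(x-m_-)(x+m_1)}}\,dx+O(1)=\log\frac1{m_-+m_1}+O(1)=\frac12|\log\alpha|+O(1).\qedhere
\]
\end{proof}

\appendix
\section{The sign of the cubic coefficient}\label{app}

Since $\cL h=g^\perp$ and $\ell(h)=0$, we have $\int gh=\int h\cL h$, as noted in \cite{Le}. All integrals here are over $(0,\infty)$. Let $0\ne\psi\in C_c^\infty(0,\infty)$, so that $\int\psi\cL\psi>0$. By \eqref{eq_const} and the Cauchy--Schwarz inequality for the nonnegative form of $\cL$,
\[
\nu\kappa=2\int h\cL h+b_3\int w^{p-3}Z^4\ \ge\ \frac{2\big(\int g^\perp\psi\big)^2}{\int\psi\cL\psi}+b_3\int w^{p-3}Z^4 .
\]
The function $g^\perp$ is not zero, because its derivative at $t=0$ is $-C_pZ'(0)\ne0$. So for each $p$ we can choose $\psi$ with $\int g^\perp\psi\ne0$. If $p\ge2$, then $b_3\ge0$ and the right side is positive. For fixed $\psi$ the right side is continuous in $p$, by the explicit formula for $w$. Keeping the function $\psi$ chosen for $p=2$, we see that $\kappa>0$ in a neighborhood of $2$ as well. Hence $\kappa>0$ on $(p_+,\infty)$ for some $p_+\in(1,2)$.

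\end{document}
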